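\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\S}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\dH}{\dim_{\rm H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\di}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Short Proofs for the Fractal and Regular Geometry\\ of Deep Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

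\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two theorems of Di Lillo, Marinucci, Salvi and Vigogna on the excursion sets of infinitely wide random neural networks. For rough activations, we obtain the Hausdorff dimensions of the graph and of the level sets from one- and two-point estimates, without constructing any measure on a level set. For regular activations, we obtain the expected boundary volume directly from the coarea formula, after a Gaussian regression that turns a prescribed level into a random one. Apart from elementary facts, only Kolmogorov's continuity theorem and the coarea formula are used.
\end{abstract}

\noindent\textbf{MSC codes}: 60G60, 60G15, 28A78, 68T07.

\renewcommand{\contentsname}{Structure of the work}
\tableofcontents

\section{Introduction}

A neural network with random weights and very wide layers is close to a Gaussian field \cite{Neal,Hanin}, whose covariance is obtained by iterating one function $\kappa$, once for each layer \cite{DFS}. The complexity of such a network can therefore be measured with the tools of random geometry \cite{Adler81,AW}, for instance through the size of its level sets.

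This was carried out by Di Lillo, Marinucci, Salvi and Vigogna \cite{DMSV} for inputs on the sphere $\S^d$. They attach to the activation an exponent $\beta$, the Covariance Regularity Index (CRI), and find two kinds of behaviour at depth $L$.
\begin{description}
\item[Fractal class:] if $\beta<1$, as for the Heaviside function, the graph has dimension $d+1-\beta^L$, and each level set has dimension $d-\beta^L$ with positive probability (Theorem~\ref{thm:fractal}).
\item[Kac-Rice class:] if $\beta>1$, as for ReLU, the field is $C^1$ (Proposition~\ref{prop:C1}), and the mean volume of each level set is an explicit multiple of $\kappa'(1)^{L/2}$ (Theorem~\ref{thm:regular}).
\end{description}
The purpose of this note is to give simpler, self-contained proofs of these results.

\smallskip

For the fractal class, the argument of \cite{DMSV} goes through strong local nondeterminism and an exact modulus of continuity, extending \cite{LMX}. A shorter route is already available. One can pass to a chart and follow the Euclidean theory of Adler and Kahane \cite{Adler77,Adler81,Kahane}, in the form given in \cite{XX}; this was done for graphs over $\S^2$ in \cite{Hansen}. On both routes, and also in \cite{Lan}, the delicate step is the lower bound for level sets. One builds random measures near the level set and passes to a limit. One then shows that the limit is non-zero with positive probability, is carried by the level set, and has finite energy.

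We remove this construction altogether. We bound from below the expected Hausdorff \emph{content} of the set $\{|T-u|\le\eps\}$, uniformly in $\eps$. Content is continuous along decreasing sequences of compact sets, so the bound passes to $\eps=0$ at no cost. The inequality behind it is Schramm's Cauchy--Schwarz proof of the energy method \cite[Section~4.3]{MP}. Our upper bounds and the energy estimate for the graph are the classical ones, and the composition of endpoint expansions goes back to Bietti and Bach \cite{BB}.

\smallskip

For the Kac-Rice class, the proof in \cite{DMSV} has two parts: a long covariance computation showing that the field is $C^1$, and an appeal to the Kac-Rice theorem of \cite{AAL}. We replace the first by one estimate on second differences, in the spirit of \cite[Chapter~4]{CL}, and we do not need the second. It is classical that the coarea formula gives the mean volume at \emph{almost every} level \cite{Brillinger,Zahle}. The difficulty is to reach a prescribed level, and in \cite{AAL} this takes a Bulinskaya-type lemma, a tapering argument and Crofton's formula. We observe instead that, locally, the level set of $T$ at $u$ is the level set of another field at an independent Gaussian height, so that the coarea formula is enough.

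The closest argument known to us runs in the opposite direction: Ibragimov and Zaporozhets \cite{IZ} deduce the coarea formula from a Kac-Rice formula by subtracting a Gaussian constant. Solving an equation for one of its random coefficients is also a familiar device for random polynomials.

\smallskip

The note is organized as follows. Section~\ref{sec:back} fixes the setting and Section~\ref{sec:main} states the results. The fractal class is treated in Section~\ref{sec:fractal}, differentiability in Section~\ref{sec:C1}, and boundary volumes in Section~\ref{sec:vol}.

\section{Background and definitions}\label{sec:back}

\subsection{Spherical random fields}

Let $d\ge1$. We write $|\cdot|$ for the Euclidean norm, $\Vol$ or $\mathrm dx$ for the surface measure on $\S^d\subset\R^{d+1}$, and $\omega_d=\Vol(\S^d)$. The spherical gradient $\nabla$ is regarded as a vector of $\R^{d+1}$. The Hausdorff measure $\cH^s$ is normalized to agree with the usual volume for integer $s$, and $\dH$ is the Hausdorff dimension. The standard Gaussian density is $\varphi$. The letters $c,C$ denote positive deterministic constants, which may change from line to line.

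By a \emph{field with kernel $K$} we mean a centred Gaussian field $T$ on $\S^d$ with $\E[T(x)T(y)]=K(\langle x,y\rangle)$ and $K(1)=1$. Since $1-\langle x,y\rangle=|x-y|^2/2$, we have
\begin{equation}\label{eq:vario}
\E|T(x)-T(y)|^2=2\Big(1-K\big(1-\tfrac12|x-y|^2\big)\Big).
\end{equation}
We shall quote two textbook results. The first follows from \cite[Theorem~3.23]{Kallenberg} in charts, and the second is a case of \cite[Theorem~3.2.22]{Federer}.

\begin{theorem}[Kolmogorov]\label{thm:kol}
If a centred Gaussian field on $\S^d$ satisfies $\E|T(x)-T(y)|^2\le C|x-y|^{2H}$ with $H\in(0,1]$, then it has a version that is H\"older continuous of every order $\gamma<H$.
\end{theorem}

\begin{theorem}[Coarea formula]\label{thm:coarea}
Let $g$ be a $C^1$ function on an open set $U\subseteq\S^d$, let $B\subseteq U$ be compact, and let $w\ge0$ be a Borel function on $\R$. Then
\[
\int_\R w(t)\,\cH^{d-1}\big(g^{-1}(t)\cap B\big)\di t=\int_B w(g(x))\,|\nabla g(x)|\di x .
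\]
\end{theorem}

Theorem~\ref{thm:kol} applies to all the fields below, and we always take the continuous version.

\subsection{Random neural networks}

We use the infinite-width model of \cite{DMSV}. Let $Z_1,Z_2$ be independent standard Gaussian variables, and let the activation $\sigma:\R\to\R$ be normalized by $\E[\sigma(Z_1)^2]=1$. Put
\[
\kappa(t)=\E\big[\sigma(Z_1)\,\sigma\big(tZ_1+\sqrt{1-t^2}\,Z_2\big)\big],
\qquad
\kappa_L=\kappa\circ\dots\circ\kappa\quad(L\text{ times}).
\]
The \emph{random neural network of depth $L$} is the field $T_L$ with kernel $\kappa_L$. Expanding $\sigma$ in Hermite polynomials gives (see \cite{DFS})
\begin{equation}\label{eq:series}
\kappa(t)=\sum_{k\ge0}a_kt^k,\qquad a_k\ge0,\qquad \sum_{k\ge0}a_k=1 .
\end{equation}
We use only this form of $\kappa$, so the kernels $\Gamma_b+(1-\Gamma_b)\kappa$, with a bias variance $\Gamma_b\in[0,1)$, are covered as well.

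\section{Main results}\label{sec:main}

\subsection{Covariance regularity and activation functions}

For a function $f$ of class $C^2$ on an interval $(0,t_0)$, and for $a\in\R$ and $\alpha>0$, we write $f\simeq at^\alpha$ if
\[
\frac{\mathrm d^j}{\mathrm dt^j}\big(f(t)-at^\alpha\big)=o(t^{\alpha-j})\qquad\text{as }t\to0^+,\quad j=0,1,2 .
\]

\begin{definition}[CRI]\label{def:cri}
The CRI of a field with kernel $K\in C^2((-1,1))$ is the largest $\beta\in(0,2]$ such that
\[
K(1-t)-p_+(t)\simeq c_+t^\beta,\qquad K(-1+t)-p_-(t)\simeq c_-t^\beta
\]
for some polynomials $p_\pm$ of degree less than $\beta$ and some constants $c_\pm$ with $c_+\ne0$. Kernels in $C^2([-1,1])$ are assigned CRI $2$. The activation $\sigma$ is in the \emph{fractal class} if $T_1$ has CRI in $(0,1)$, and in the \emph{Kac-Rice class} if $T_1$ has CRI in $(1,2]$.
\end{definition}

\begin{remark}\label{rem:cminus}
The definition in \cite{DMSV} also asks that $c_-\ne0$. We allow $c_-=0$, as in \cite{BB}, which can only enlarge the two classes. This reading is necessary for the assertion that $T_L$ has CRI $\beta^L$. Indeed, the Heaviside kernel $\kappa(t)=1-\frac1\pi\arccos t$ has $\beta=1/2$, and
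\[
1-\kappa_2(1-t)\sim(\sqrt2/\pi)^{3/2}\,t^{1/4},\qquad \kappa_2(-1+t)-\tfrac12\sim(\sqrt2/\pi^2)\,t^{1/2}.
\]
Section~\ref{sec:depth} shows that, in the fractal class and for $L\ge2$, the coefficient $c_-$ of $\kappa_L$ is non-zero exactly when $\kappa$ is even or odd. The geometric statements do not depend on the expansion at $-1$.
\end{remark}

\subsection{The fractal class}

Let $\Gamma_T=\{(x,T(x)):x\in\S^d\}\subset\R^{d+2}$ be the graph of $T$.

\begin{theorem}[{cf.\ \cite[Theorem~3.11]{DMSV}}]\label{thm:fractal}
Let $\sigma$ be in the fractal class, let $\beta$ be the CRI of $T_1$, and let $L\ge1$. Then $T_L$ has CRI $\beta^L$. Furthermore:
\begin{itemize}
\item almost surely,
\begin{equation}\label{eq:graph}
\dH\Gamma_{T_L}=d+1-\beta^L;
\end{equation}
\item for each $u\in\R$, the inequality
\begin{equation}\label{eq:level}
\dH T_L^{-1}(u)\le d-\beta^L
\end{equation}
holds almost surely, and it is an equality with positive probability.
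\end{itemize}
The two statements on dimensions also hold for $\beta=1$.
\end{theorem}

\begin{remark}
The value $\beta=1$ lies outside the fractal class, but it is mentioned in the statement in \cite{DMSV}. In that case our proof also shows that the expansions with exponent $1$ persist at every depth; we do not discuss whether this exponent remains the largest one.
\end{remark}

\subsection{The Kac-Rice class}

\begin{theorem}[{cf.\ \cite[Theorem~3.14]{DMSV}}]\label{thm:regular}
Let $\sigma$ be in the Kac-Rice class. For all $L\ge1$ and all $u\in\R$,
\[
\E\big[\cH^{d-1}(T_L^{-1}(u))\big]=\omega_{d-1}\,\kappa'(1)^{L/2}\,e^{-u^2/2}.
\]
\end{theorem}

The required smoothness comes from the next proposition. Its hypothesis holds for every field with CRI larger than $1$, so it contains \cite[Proposition~3.16]{DMSV}.

\begin{proposition}\label{prop:C1}
Let $T$ be a field with kernel $K$. Suppose that $K(1-t)=1-\lambda t+O(t^\beta)$ as $t\to0^+$, for some $\lambda\in\R$ and $\beta\in(1,2]$. Then $T\in C^1(\S^d)$ almost surely.
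\end{proposition}

\section{Proof of Theorem~\ref{thm:fractal}: the fractal class}\label{sec:fractal}

\subsection{Hausdorff dimension and content}

A \emph{gauge} is a continuous, strictly increasing function $h$ on $[0,\infty)$ with $h(0)=0$. For a compact set $A\subset\R^n$ and a finite measure $\mu$, define the content and the energy
\[
M_h(A)=\inf\sum_i h(\diam U_i),\qquad I_h(\mu)=\iint\frac{\mathrm d\mu(x)\di\mu(y)}{h(|x-y|)},
\]
where the infimum is over countable covers of $A$ by bounded open sets.

\begin{lemma}\label{lem:content}
\begin{enumerate}[label=(\alph*)]
\item If $M_h(A)>0$ and $h(r)=O(r^s)$ as $r\to0$, with $s>0$, then $\dH A\ge s$.
\item If the compact sets $A_n$ decrease to $A$, then $M_h(A_n)\to M_h(A)$.
\item If $\mu$ is carried by $A$ and $I_h(\mu)<\infty$, then $\mu(A)^2\le M_h(A)\,I_h(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\dH A<s$, then $A$ has open covers with $\sum(\diam U_i)^s$ arbitrarily small, and so $M_h(A)=0$.

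(b) By compactness, an open cover of $A$ covers $A_n$ for all large $n$.

(c) Given a cover by non-empty open sets $U_i$, put $V_i=U_i\setminus\bigcup_{j<i}U_j$. By Cauchy--Schwarz,
\[
\mu(A)^2=\Big(\sum_i\mu(V_i)\Big)^2\le\sum_ih(\diam U_i)\,\sum_i\frac{\mu(V_i)^2}{h(\diam U_i)} .
\]
The last sum is at most $I_h(\mu)$, because the sets $V_i\times V_i$ are disjoint and $|x-y|\le\diam U_i$ on $V_i\times V_i$.
\end{proof}

The argument for (b) also settles measurability. For closed $B$ and $\eps\ge0$, it shows that the content of $\{x\in B:|f(x)-u|\le\eps\}$ is upper semicontinuous in $f\in C(\S^d)$. The same is true if only covers of mesh less than $\delta$ are allowed. Hence contents, Hausdorff measures and dimensions of such sets are Borel functions of $f$.

\subsection{Two Gaussian estimates}

\begin{lemma}\label{lem:gauss}
Let $T$ be a field with kernel $K$, where $1-K(1-t)\sim at^H$ as $t\to0^+$, with $a>0$ and $H\in(0,1]$.
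\begin{enumerate}[label=(\alph*)]
\item Let $0<\gamma<H$. Almost surely, for all small enough $\delta$, we have $|T(x)-T(y)|\le\delta^\gamma$ whenever $|x-y|\le\delta$.
\item There is a closed cap $B$, of diameter at most $1/2$, such that for distinct $x,y\in B$ both $T(x)-T(y)$ and the pair $(T(x),T(y))$ have densities bounded by $C|x-y|^{-H}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:vario}, $\E|T(x)-T(y)|^2$ is comparable to $|x-y|^{2H}$ for nearby points. Theorem~\ref{thm:kol}, with an order between $\gamma$ and $H$, gives (a). On a small cap, the correlation $k=K(\langle x,y\rangle)$ is non-negative, so $1-k^2\ge1-k\ge c|x-y|^{2H}$. The two densities in (b) have maxima $(4\pi(1-k))^{-1/2}$ and $(2\pi)^{-1}(1-k^2)^{-1/2}$.
\end{proof}

For each $\delta\in(0,1)$ we also fix a set $N_\delta\subset\S^d$ of at most $C\delta^{-d}$ points such that the balls of radius $\delta$ around them cover $\S^d$.

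\subsection{The CRI at depth $L$}\label{sec:depth}

Let $\beta\in(0,1]$. The relation $f\simeq at^\alpha$ says exactly that $f_\eps(t)=\eps^{-\alpha}f(\eps t)$ tends to $at^\alpha$ in $C^2$ on compact subsets of $(0,\infty)$, as $\eps\to0$. Suppose that $a>0$ and that $g\simeq bt^{\alpha'}$. Rescaling each function with its own exponent, we have $(g\circ f)_\eps=g_{\eps^\alpha}\circ f_\eps$, and therefore $g\circ f\simeq ba^{\alpha'}t^{\alpha\alpha'}$.

Now $1-\kappa_L(1-t)$ is the $L$-th iterate of $1-\kappa(1-t)\simeq at^\beta$, where $a=-c_+$ is positive because $\kappa\le1$. Hence
\begin{equation}\label{eq:depth}
1-\kappa_L(1-t)\simeq a^{1+\beta+\dots+\beta^{L-1}}\,t^{\beta^L}.
\end{equation}

It remains to look at $-1$, for $L\ge2$. If $\kappa$ is even or odd, then so is $\kappa_L$, and its expansion at $-1$ mirrors \eqref{eq:depth}. Otherwise \eqref{eq:series} gives $|\kappa(-1)|<1$. Being non-constant, $\kappa$ maps $(-1,1)$ smoothly into itself, so $\kappa_{L-1}$ is smooth near $\kappa(-1)$. The chain rule then gives
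\[
\kappa_L(-1+t)-\kappa_L(-1)\simeq\kappa_{L-1}'(\kappa(-1))\,c_-\,t^\beta .
\]
For $\beta<1$ we have $\beta>\beta^L$, so this is an expansion with exponent $\beta^L$ and coefficient $0$. Since $\beta^L<1$, \eqref{eq:depth} excludes any larger exponent. Thus $T_L$ has CRI $\beta^L$.

\smallskip

In the rest of this section, $T=T_L$ and $H=\beta^L$, so that Lemma~\ref{lem:gauss} applies by \eqref{eq:depth}. For the lower bounds we assume $H<d$. In the remaining case $d=H=1$ they are trivial: the graph projects onto $\S^1$, and $T^{-1}(u)\neq\emptyset$ as soon as $T(x)<u<T(y)$ for some $x,y$.

\subsection{Proof of \eqref{eq:graph}: the graph}

\emph{Upper bound.} Let $0<\gamma<H$. By Lemma~\ref{lem:gauss}(a), for small $\delta$ the graph over each ball of radius $\delta$ is covered by $C\delta^{\gamma-1}$ sets of diameter at most $3\delta$. Using the balls centred in $N_\delta$, we cover $\Gamma_T$ by $C\delta^{\gamma-d-1}$ such sets. Thus $\dH\Gamma_T\le d+1-\gamma$ almost surely, and we let $\gamma\uparrow H$.

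\smallskip

\emph{Lower bound.} Let $1<s<d+1-H$ and $h(r)=r^s$. Let $\mu$ be the image of $\Vol|_B$ under $x\mapsto(x,T(x))$. By Lemma~\ref{lem:gauss}(b),
\[
\E I_h(\mu)\le C\iint_{B^2}\int_\R\frac{|x-y|^{-H}}{(|x-y|^2+t^2)^{s/2}}\di t\di x\di y
=C\iint_{B^2}\frac{\mathrm dx\di y}{|x-y|^{s+H-1}}<\infty .
\]
By Lemma~\ref{lem:content}(c) and (a), $\dH\Gamma_T\ge s$ almost surely. Let $s\uparrow d+1-H$.

\subsection{Proof of \eqref{eq:level}: the level sets}

Fix $u\in\R$.

\smallskip

\emph{Upper bound.} Let $0<\gamma<H$, and let $n_\delta$ be the number of points $z\in N_\delta$ with $|T(z)-u|\le\delta^\gamma$. By Lemma~\ref{lem:gauss}(a), for small $\delta$ the balls of radius $\delta$ around these points cover $T^{-1}(u)$. Each $T(z)$ has a bounded density, so $\E n_\delta\le C\delta^{\gamma-d}$. By Fatou's lemma along $\delta=2^{-j}$, almost surely
\[
\cH^{d-\gamma}(T^{-1}(u))\le C\liminf_{\delta}\delta^{d-\gamma}n_\delta<\infty .
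\]
Letting $\gamma\uparrow H$ gives \eqref{eq:level}.

\smallskip

\emph{Lower bound.} Take the gauge
\[
h(r)=\int_0^rt^{d-H-1}(\log t)^2\di t .
\]
It satisfies $h(r)\ge c\,r^{d-H}(\log r)^2$ for $r\le1/2$, and $h(r)=O(r^s)$ for every $s<d-H$. For $\eps\in[0,1]$, put
\[
A_\eps=\{x\in B:|T(x)-u|\le\eps\},\qquad \mu_\eps=\Vol|_{A_\eps}.
\]
Then $\E\Vol(A_\eps)\ge c\eps$, with $c$ depending on $u$. By Lemma~\ref{lem:gauss}(b),
\[
\E I_h(\mu_\eps)\le C\eps^2\iint_{B^2}\frac{\mathrm dx\di y}{|x-y|^H\,h(|x-y|)}
\le C\eps^2\int_0^{1/2}\frac{\mathrm dr}{r(\log r)^2}\le C\eps^2 .
\]
Lemma~\ref{lem:content}(c) and the Cauchy--Schwarz inequality now give
\[
c^2\eps^2\le\big(\E\Vol(A_\eps)\big)^2\le\E M_h(A_\eps)\cdot\E I_h(\mu_\eps)\le C\eps^2\,\E M_h(A_\eps).
\]
So $\E M_h(A_\eps)\ge c^2/C$ for all $\eps\in(0,1]$. As $\eps\downarrow0$, the compact sets $A_\eps$ decrease to $A_0\subseteq T^{-1}(u)$, and their contents are at most $M_h(B)<\infty$. By Lemma~\ref{lem:content}(b) and bounded convergence, $\E M_h(A_0)>0$.

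The event $\{M_h(A_0)>0\}$ therefore has positive probability. On this event, Lemma~\ref{lem:content}(a) gives $\dH T^{-1}(u)\ge s$ for all $s<d-H$ at once. This completes the proof of Theorem~\ref{thm:fractal}. \qed

\section{Proof of Proposition~\ref{prop:C1}: differentiability}\label{sec:C1}

Since $K$ is bounded, the hypothesis can be written as
\begin{equation}\label{eq:affine}
K(\langle x,y\rangle)=1-\lambda+\lambda\langle x,y\rangle+O(|x-y|^{2\beta}),\qquad x,y\in\S^d .
\end{equation}
In particular $\E|T(x)-T(y)|^2\le C|x-y|^2$, so $T$ is $\frac12$-H\"older by Theorem~\ref{thm:kol}.

Let $\Phi:\R^d\to\S^d$ be an inverse stereographic projection and put $F=T\circ\Phi$. Two such charts cover the sphere, so it suffices to show that $\partial_eF$ exists and is continuous for each coordinate vector $e$. We shall prove that the difference quotients
\[
D_n(s)=2^n\big(F(s+2^{-n}e)-F(s)\big)
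\]
almost surely converge uniformly on each cube $Q=[-k,k]^d$, $k=1,2,\dots$

For $s\in Q$, put $\eta=2^{-n-1}$ and $x_j=\Phi(s+j\eta e)$. Then
\[
\Delta_n(s):=D_n(s)-D_{n+1}(s)=2^n\big(T(x_0)-2T(x_1)+T(x_2)\big).
\]
The coefficients $1,-2,1$ add up to zero, so \eqref{eq:affine} and the smoothness of $\Phi$ give, uniformly on $Q$,
\[
\E\big|T(x_0)-2T(x_1)+T(x_2)\big|^2=\lambda\,|x_0-2x_1+x_2|^2+O(\eta^{2\beta})=O(\eta^4+\eta^{2\beta})=O(\eta^{2\beta}).
\]
Thus $\Delta_n(s)$ is a centred Gaussian variable with standard deviation at most $C2^{-(\beta-1)n}$.

Consider the grid $G_n=Q\cap16^{-n}\Z^d$, which has at most $C16^{dn}$ points. The expected maximum modulus of $N$ centred Gaussian variables with variances at most $v^2$ is at most $v\sqrt{2\log(2N)}$. Therefore
\[
\E\sum_{n\ge1}\max_{G_n}|\Delta_n|\le C\sum_{n\ge1}\sqrt n\;2^{-(\beta-1)n}<\infty .
\]
Since $F$ is $\frac12$-H\"older, moving a point of $Q$ to the nearest point of $G_n$ changes $\Delta_n$ by $O(2^n\cdot16^{-n/2})=O(2^{-n})$, with a random constant independent of $n$. Hence $\sum_n\sup_Q|\Delta_n|<\infty$ almost surely, and $D_n$ converges locally uniformly to a continuous function $D$.

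Finally, for all $s\in\R^d$ and $r\in\R$,
\[
\int_0^rD_n(s+te)\di t=2^n\int_r^{r+2^{-n}}F(s+te)\di t-2^n\int_0^{2^{-n}}F(s+te)\di t .
\]
In the limit, $\int_0^rD(s+te)\di t=F(s+re)-F(s)$. That is, $\partial_eF=D$. \qed

\section{Proof of Theorem~\ref{thm:regular}: boundary volumes}\label{sec:vol}

Let $\sigma$ be in the Kac-Rice class. Then $\kappa(1-t)=1-\lambda t+O(t^\beta)$ with $\beta\in(1,2]$, and by composition $\kappa_L(1-t)=1-\lambda^Lt+O(t^\beta)$. So $T_L$ is almost surely $C^1$, by Proposition~\ref{prop:C1}. Monotone convergence in \eqref{eq:series} gives $\sum_kka_k=\lambda<\infty$. Hence $\kappa$ and $\kappa_L$ belong to $C^1([-1,1])$, and $\kappa_L'(1)=\kappa'(1)^L$. Theorem~\ref{thm:regular} is therefore a case of the following statement.

\begin{proposition}
Let $T$ be a field with kernel $K\in C^1([-1,1])$ and almost surely $C^1$ paths. For every $u\in\R$,
\[
\E\big[\cH^{d-1}(T^{-1}(u))\big]=\omega_{d-1}\,K'(1)^{1/2}\,e^{-u^2/2}.
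\]
\end{proposition}

\begin{proof}
\emph{Making the level random.} Fix $x_0\in\S^d$ and put
\[
\xi=T(x_0),\qquad f(x)=K(\langle x,x_0\rangle),\qquad R=T-\xi f .
\]
Each $R(x)$ is uncorrelated with $\xi$, so the field $R$ is independent of $\xi$. On the neighbourhood $U=\{f>0\}$ of $x_0$, the field $g=(u-R)/f$ is $C^1$ and independent of $\xi$, and
\[
T(x)=u\iff g(x)=\xi .
\]
Let $B\subseteq U$ be compact. Integrating first over $\xi$, and then using Theorem~\ref{thm:coarea}, we get
\begin{equation}\label{eq:KR}
m(B):=\E\big[\cH^{d-1}(T^{-1}(u)\cap B)\big]
=\E\int_\R\varphi(t)\,\cH^{d-1}(g^{-1}(t)\cap B)\di t
=\int_B\rho(x)\di x,
\end{equation}
where $\rho(x)=\E\big[\varphi(g(x))\,|\nabla g(x)|\big]$.

\smallskip

\emph{Using isotropy.} The Gaussian vectors $(g(x),\nabla g(x))$ depend continuously on $x\in U$ almost surely, and hence also in $L^2$. As $\varphi$ is bounded and Lipschitz, $\rho$ is finite and continuous. So $m$ is finite on a cap around $x_0$. By isotropy, $m$ defines a finite rotation-invariant measure on $\S^d$, which must be a multiple of $\Vol$. Shrinking $B$ to $x_0$ in \eqref{eq:KR} shows that $m=\rho(x_0)\Vol$.

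At $x_0$ we have $R=0$ and $f=1$, and $\nabla f=0$ because $f$ is maximal there. Hence $g(x_0)=u$ and $\nabla g(x_0)=-\nabla T(x_0)$, so that
\[
m(\S^d)=\omega_d\,\varphi(u)\,\E|\nabla T(x_0)| .
\]

\emph{The constant.} The derivative of $T$ at $x_0$ in any unit tangent direction is a limit of centred Gaussian difference quotients. Its variance is thus $\lim_{\theta\to0}2(1-K(\cos\theta))/\theta^2=K'(1)$. So $\nabla T(x_0)$ is $K'(1)^{1/2}$ times a standard Gaussian vector in the tangent space, and
\[
\E\big[\cH^{d-1}(T^{-1}(u))\big]=b_d\,K'(1)^{1/2}\,e^{-u^2/2}
\]
with $b_d$ depending only on $d$. To find $b_d$, take $u=0$ and $T(x)=\langle Z,x\rangle$, with $Z$ a standard Gaussian vector in $\R^{d+1}$. Then $K(t)=t$ and the zero set is an equator, so $b_d=\omega_{d-1}$.
\end{proof}

\end{document}
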